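\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{proof}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=red,linkcolor=blue,urlcolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oc}{{!}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\STAB}{\mathsf{STAB}}
\newcommand{\LIN}{\mathsf{STAB}_{lin}}
\newcommand{\ABn}{\mathsf{AB}_{nat}}
\newcommand{\ABp}{\mathsf{AB}_{pt}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Fun}{\mathrm{Fun}}
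\newcommand{\FunL}{\mathrm{Fun}^{L}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\crs}{\mathrm{cr}_2}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\DeclareMathOperator*{\colim}{colim}

\title{Functor Calculus is a Complete Model\\ of the Differential $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Goodwillie's calculus of functors and its abelian variant are known to give Cartesian differential categories, that is, models of first-order differential calculus. Cockett and Lemay asked whether the abelian functor calculus is also a model at higher types. We answer their question, and we determine the higher-order laws of both calculi.

We first show that Goodwillie calculus on presentable stable $\infty$-categories comes from a model of differential linear logic, in which the codereliction is Goodwillie's linearization. The dualizable stable $\infty$-categories form a compact closed submodel, and so they model classical differential linear logic. For the abelian functor calculus, the answer depends on the notion of homotopy. With pointwise chain homotopy equivalence, which is the setting of the question, only the zero category is exponentiable. With natural chain homotopy equivalence, one obtains a Cartesian closed differential category. Finally, we prove that both closed models are complete: an equation of the simply typed differential $\lambda$-calculus holds for graded spectra, or for graded vector spaces, if and only if it holds in every Cartesian closed differential category.
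\end{abstract}

\tableofcontents

\section{Introduction}

The categorical theory of differentiation has three levels. Cartesian differential categories \cite{BCS09} axiomatize the directional derivative. Cartesian \emph{closed} differential categories add function spaces, and are the models of the differential $\lambda$-calculus \cite{BEM10,ER03}. Differential storage categories \cite{BCLS20,BCS06} add a tensor product and a comonad $\oc$ such that smooth maps $A \to B$ are the same as linear maps $\oc A \to B$. When closed, these are the models of differential linear logic \cite{Ehr18}. In such a model all of differentiation is generated by one map $\eta: A \to \oc A$, the codereliction.

Functor calculus is known to reach the first level. Bauer, Johnson, Osborne, Riehl, and Tebbe (BJORT) \cite{BJORT} proved this for the abelian functor calculus of Johnson and McCarthy \cite{JM04}. Bauer, Burke, and Ching \cite{BBC} proved it for Goodwillie's calculus \cite{Goo03} on stable $\infty$-categories. In both cases the derivative is built from a prior operation of linearization. Cockett and Lemay \cite{CL} axiomatized this operation, showed that the second level amounts to an \emph{exponentiable} linearizing combinator, and compared linearization with codereliction. They asked \cite[Section 7]{CL} whether BJORT's category is a Cartesian closed differential category. There are two larger questions behind this one. Does functor calculus have all three levels of structure? And are the laws of functor calculus exactly those which the categorical axioms predict, or are there more?

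Our first main result, Theorem \ref{thm:DiLL}, is that Goodwillie calculus has all three levels. The objects of the model are the presentable stable $\infty$-categories. The linear maps are the functors which preserve all colimits, and the smooth maps are the functors which preserve filtered colimits. Every object $A$ has a universal smooth map $\iota: A \to \oc A$, which plays the role of the map sending a point to its Dirac distribution. The codereliction is the linearization of this map:
\[ \infer{\text{Linearize} \qquad \eta(x) := \colim_n \Omega^n\, \overline{\iota}(\Sigma^n x)}{\infer{\text{Remove the constant term} \qquad \overline{\iota}(x) := \mathrm{fib}\big(\iota(x) \to \iota(0)\big)}{\iota: A \to \oc A}} \]
When $A$ is compactly generated, $\eta$ is the spectral Yoneda embedding. The dualizable stable $\infty$-categories are closed under all of the operations, and they give a compact closed model of classical differential linear logic. The smooth maps are far from analytic: there are non-constant maps whose derivative is zero. There is also a nonzero stable $\infty$-category which is equivalent to its own $\infty$-category of smooth endofunctors, so Goodwillie calculus models the untyped differential $\lambda$-calculus too.

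Our second main result answers the question of Cockett and Lemay. The maps of BJORT's category are functors $A \to \Ch(B)$ up to \emph{pointwise} chain homotopy equivalence. This category is as far from closed as possible: its only exponentiable object is the zero category (Theorem \ref{thm:pt}). The reason is that a function space would have to consist of the projective objects of a functor category, and these need not form an abelian category. The defect disappears when the homotopies are required to be \emph{natural}. With this change, linearization is exponentiable and the abelian functor calculus is a Cartesian closed differential category (Theorem \ref{thm:nat}).

Our third main result, Theorem \ref{thm:complete}, is that there are no further laws. Any two terms of the simply typed differential $\lambda$-calculus denote two functors, and one can ask whether these are naturally equivalent. Functors have features which the axioms do not mention. For instance, every functor contains its constant term as a direct summand, and infinite direct sums destroy cancellation. Nevertheless, if the base types are interpreted as graded spectra, then the two functors are equivalent only when the equation holds in every Cartesian closed differential category. The same is true of the abelian functor calculus on graded vector spaces. Thus the analogy between functors and functions is exact for this language, at all types.

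Several earlier works are close to ours. Cattani and Winskel \cite{CW05} obtained exponential modalities by comparing the functors which preserve all colimits with those which preserve only some. Harington and Mimram \cite{HM25} developed such models of linear logic for $\infty$-categories, and also gave a model in spectra. Our comonad is a stable instance of this idea; what we add to it is the differential structure. Fiore, Gambino, and Hyland \cite{FGH24} constructed a categorified model of differential linear logic from analytic functors between presheaf categories, and Blans and Blom \cite{BB24} use the corresponding symmetric sequences in Goodwillie calculus. Those constructions concern power series, whereas ours contains every functor which preserves filtered colimits. The passage from a classifier of linear maps to a codereliction follows the pattern of \cite{BCS15}. Our completeness theorem is an analogue of Friedman's theorem for the $\lambda$-calculus \cite{Fri75}. Its proof combines the generic elements of Berger and Schwichtenberg \cite{BS91} with Hermite interpolation, which Plotkin \cite{Plo20} used to prove completeness for first-order partial differentiation. For related separation results on resource terms, see \cite{MP11}.

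\medskip
\noindent \textbf{Outline:} Section \ref{sec:back} recalls linearizing combinators and coderelictions. Section \ref{sec:stab} shows that Goodwillie's linearization is exponentiable (Proposition \ref{prop:stab}) and constructs a reflexive object (Proposition \ref{prop:refl}). Section \ref{sec:coder} constructs the model of differential linear logic (Theorem \ref{thm:DiLL}). Section \ref{sec:ab} treats the abelian functor calculus (Theorems \ref{thm:nat} and \ref{thm:pt}), and is independent of Sections \ref{sec:stab} and \ref{sec:coder}. Section \ref{sec:comp} proves completeness (Theorem \ref{thm:complete}). Section \ref{sec:concl} lists some questions which remain.

\medskip
\noindent \textbf{Conventions:} As in \cite{CL}, composition is written in diagrammatic order, so $fg$ is $f$ followed by $g$, and its value at $x$ is $g(f(x))$. We fix a universe. Presentability and smallness refer to it, and our categories of categories live in a larger one. All abelian categories are small, and all chain complexes are non-negatively graded.

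\section{Linearizing Combinators and Coderelictions}\label{sec:back}

In this section we recall the structures which we will construct. Further details can be found in \cite{BCLS20,BCS09,CL}.

In a \textbf{left additive category}, each hom-set is a commutative monoid, with $f(g+h) = fg+fh$ and $f0=0$. A map $f$ is \textbf{reduced} if $0f=0$, and it is \textbf{additive} if in addition $(g+h)f = gf+hf$. A \textbf{Cartesian closed left additive category} is a left additive category which is Cartesian closed, whose projections are additive, and whose currying operation preserves sums and zeros. We write $\ev: C \times [C,B] \to B$ for evaluation and $\lambda(f): A \to [C,B]$ for the curry of $f: C \times A \to B$.

A \textbf{Cartesian closed differential category} is such a category equipped with a differential combinator, which sends $f: A \to B$ to $\sD[f]: A \times A \to B$ and satisfies the axioms \textbf{[CD.1]}--\textbf{[CD.7]} of \cite[Definition 2.4]{CL}, for which $\ev$ is linear in its second argument. We write $\sD[f](x,v)$ for the derivative at $x$ in the direction $v$. A map $f$ is \textbf{linear} if $\sD[f] = \pi_1 f$.

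\begin{definition}\label{def:L} {\normalfont \cite[Definitions 3.1 and 6.8]{CL}} An \textbf{exponentiable linearizing combinator} on a Cartesian closed left additive category assigns to each $f: A \to B$ a map $\sL[f]: A \to B$ such that:
\begin{description}
\item[{[L.1]}] $\sL[f+g] = \sL[f] + \sL[g]$ and $\sL[0] = 0$;
\item[{[L.2]}] $\sL[f]$ is additive;
\item[{[L.3]}] $\sL$ fixes identities and projections;
\item[{[L.4]}] $\sL[\langle f,g \rangle] = \langle \sL[f], \sL[g] \rangle$;
\item[{[L.5]}] $\sL[fg] = \sL[f]\, \sL[(1+0f)g]$;
\item[{[L.6]}] $\sL[\sL[f]] = \sL[f]$;
\item[{[EL.1]}] $\sL$ fixes the unit $A \to [C,A]$ and the multiplication $[C,[C,A]] \to [C,A]$ of the monad $[C,-]$;
\item[{[EL.2]}] $\sL\big[[f,g]\big] = [f,\sL[g]]$;
\item[{[EL.3]}] $\sL_0[\sL_1[f]] = \sL_1[\sL_0[f]]$ for all $f: A \times B \to C$. Here $\sL_1[f] = \lambda^{-1}(\sL[\lambda(f)])$ linearizes the second argument, and $\sL_0$ linearizes the first argument in the same way.
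\end{description}
\end{definition}

\begin{theorem}\label{thm:CL} {\normalfont \cite[Propositions 5.13 and 6.11]{CL}} A Cartesian closed left additive category with an exponentiable linearizing combinator is a Cartesian closed differential category, with
\[ \sD[f] = \sL_1[(\pi_0 + \pi_1) f]. \]
Moreover $\sL[f] = \langle 0,1 \rangle \sD[f]$, a map is linear exactly when $\sL$ fixes it, and a map is linear in its second argument exactly when $\sL_1$ fixes it.
\end{theorem}

In functor calculus every map splits off its constant term. This lets us check the chain rule on reduced maps only.

\begin{lemma}\label{lem:chain} Suppose that every map $f$ is a sum $0f + \overline{f}$ with $\overline{f}$ reduced. If $\sL$ satisfies \textbf{\upshape [L.1]}, sends every map of the form $0f$ to $0$, and satisfies $\sL[fg] = \sL[f]\sL[g]$ for reduced $f$ and $g$, then it satisfies \textbf{\upshape [L.5]}.
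\end{lemma}
\begin{proof} Put $h = (1+0f)g$. Since $\overline{f}(1+0f) = f$, we have $fg = \overline{f}h = 0h + \overline{f}\,\overline{h}$. Therefore $\sL[fg] = \sL[\overline{f}\,\overline{h}] = \sL[\overline{f}]\sL[\overline{h}] = \sL[f]\sL[h]$.
\end{proof}

We now turn to the tensor side. Consider a symmetric monoidal category which is enriched in commutative monoids, compatibly with $\otimes$, and which has finite biproducts. Suppose it has a monoidal coalgebra modality, also called a linear exponential comonad. This consists of a comonad $(\oc, \delta, \varepsilon)$ with natural comonoids $(\oc A, \Delta, e)$, subject to the axioms in \cite{BCLS20}. There are then Seely isomorphisms $\oc(A \times B) \cong \oc A \otimes \oc B$ and $\oc 0 \cong I$. Through them, the addition and zero of $A$ induce maps $\nabla: \oc A \otimes \oc A \to \oc A$ and $u: I \to \oc A$.

\begin{definition}\label{def:coder} {\normalfont \cite[Definitions 9 and 10, Theorem 4]{BCLS20}} Such a category is a \textbf{differential storage category} if it has a \textbf{codereliction}. This is a natural transformation $\eta: A \to \oc A$ such that, writing $\sd = (1 \otimes \eta)\nabla: \oc A \otimes A \to \oc A$:
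\begin{description}
\item[{[dC.1]}] $\eta e = 0$;
\item[{[dC.2]}] $\eta \Delta = \eta \otimes u + u \otimes \eta$;
\item[{[dC.3]}] $\eta \varepsilon = 1$;
\item[{[dC.4]}] $\sd\, \delta = (\Delta \otimes 1)(\delta \otimes \sd)\sd$.
\end{description}
\end{definition}

A monoidal closed differential storage category is a model of intuitionistic differential linear logic. A $*$-autonomous one, and in particular a compact closed one, is a model of classical differential linear logic \cite{Ehr18}.

\section{Goodwillie Calculus in the Closed Setting}\label{sec:stab}

In this section we show that Goodwillie calculus is a Cartesian closed differential category. Its first-order part is in \cite{BBC}. We use the foundations of \cite{HTT,HA}, and write $\Sp$ for the $\infty$-category of spectra and $\mathbb{S}$ for the sphere spectrum.

A functor is \textbf{finitary} if it preserves filtered colimits. For presentable stable $\infty$-categories $A$ and $B$, let $[A,B]$ be the $\infty$-category of finitary functors, and let $\FunL(A,B)$ be the full subcategory of functors which preserve all colimits. A finitary functor lies in $\FunL(A,B)$ exactly when it is exact. Colimits and finite limits in $[A,B]$ are computed pointwise.

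\begin{definition} The category $\STAB$ has as objects the presentable stable $\infty$-categories, and as maps the finitary functors up to natural equivalence. The subcategory $\LIN$ has the same objects, and its maps are the colimit-preserving functors up to natural equivalence.
\end{definition}

We begin with the object which classifies finitary functors.

\begin{lemma}\label{lem:bang} For each object $A$ of $\STAB$ there is an object $\oc A$ and a finitary functor $\iota: A \to \oc A$ such that, for every $B$, restriction along $\iota$ is an equivalence of $\infty$-categories
\[ \FunL(\oc A, B) \simeq [A,B]. \]
If $A = \Ind(K)$ with $K$ small, then $\oc A = \Fun(K^{\op},\Sp)$.
\end{lemma}
\begin{proof} If $A = \Ind(K)$, then $[A,B] \simeq \Fun(K,B) \simeq \FunL(\Fun(K^{\op},\Sp),B)$ by the universal properties of $\Ind$-objects, presheaves, and stabilization \cite[5.3.5.10, 5.1.5.6]{HTT}, \cite[1.4.4.5]{HA}.

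In general, choose $\kappa$ such that $A$ is $\kappa$-compactly generated, and let $A'$ be $\Ind$ of its $\kappa$-compact objects. The colimit-preserving functor $c: A' \to A$ has a fully faithful right adjoint. So functors out of $A$ are the same as functors out of $A'$ which invert the class $W$ of maps inverted by $c$. Since $c$ preserves colimits and every diagram in $A$ lifts to $A'$, this correspondence preserves and reflects being finitary.

As a full subcategory of the arrow category of $A'$, the class $W$ is presentable and closed under colimits, because it is a pullback of presentable $\infty$-categories along colimit-preserving functors. Hence there is a set $S \subseteq W$ such that every member of $W$ is a filtered colimit of members of $S$. A finitary functor therefore inverts $W$ if and only if it inverts $S$. Let $\oc A$ be the localization of $\oc A'$ at all shifts of the maps $\iota(s)$, for $s \in S$. It is presentable and stable. Colimit-preserving functors out of it are those out of $\oc A'$ which invert $\iota(S)$ \cite[5.5.4.20]{HTT}, and this is the required universal property.
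\end{proof}

In particular $[A,B]$ is presentable and stable. A functor $C \times A \to B$ is finitary if and only if it is finitary in each variable, because the diagonal of a filtered $\infty$-category is cofinal. Thus
\begin{equation}\label{eq:curry} [C \times A, B] \simeq [A,[C,B]]. \end{equation}
It follows that $\STAB$ is a Cartesian closed left additive category, where the sum of maps is the pointwise direct sum.

For $F \in [A,B]$, let $\overline{F}$ be the fibre of the split surjection $F \to F(0)$, so that $F \simeq F(0) \oplus \overline{F}$. Goodwillie's \textbf{linearization} of $F$ is
\begin{equation}\label{eq:L} \sL[F](x) := \colim_n \Omega^n\, \overline{F}(\Sigma^n x). \end{equation}
We use two standard results about it.
\begin{description}
\item[{[G.1]}] $\sL[F]$ is exact, and $\sL[F] \simeq F$ if $F$ is exact. See \cite{Goo03} and \cite[Section 6.1.1]{HA}.
\item[{[G.2]}] If $F: A \to B$ and $G: B \to C$ are reduced and finitary, then $\sL[FG] \simeq \sL[F]\sL[G]$. This is the chain rule of Klein and Rognes \cite{KR02}, in the form proved in \cite[Theorem 6.2.1.22]{HA}.
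\end{description}
These apply because sequential colimits commute with finite limits in any presentable stable $\infty$-category. Formula (\ref{eq:L}) also shows that $\sL$ is a colimit-preserving endofunctor of $[A,B]$, and that for colimit-preserving $H$ there are natural equivalences
\begin{equation}\label{eq:LH} \sL[FH] \simeq \sL[F]H, \qquad\qquad \sL[HF] \simeq H\sL[F]. \end{equation}

\begin{proposition}\label{prop:stab} Goodwillie's linearization is an exponentiable linearizing combinator on $\STAB$. Therefore $\STAB$ is a Cartesian closed differential category, with
\[ \sD[F](x,v) = \sL[F(x \oplus -)](v). \]
Its linear maps are those of $\LIN$.
\end{proposition}
\begin{proof} Axioms \textbf{[L.1]} and \textbf{[L.4]} are immediate from (\ref{eq:L}). By \textbf{[G.1]}, the maps fixed by $\sL$ are exactly the colimit-preserving ones. This gives \textbf{[L.2]}, \textbf{[L.3]}, and \textbf{[L.6]}. It also gives \textbf{[EL.1]}, since forming a constant functor and restricting to the diagonal both preserve colimits. Axiom \textbf{[L.5]} follows from \textbf{[G.2]} and Lemma \ref{lem:chain}.

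\medskip
\noindent \textbf{[EL.2]}: We have $[F,G] = [F,1][1,G]$. The functor $[F,1]$ is restriction along $F$, so it preserves colimits. The functor $[1,G]$ sends $h$ to $hG$. Every operation in (\ref{eq:L}) is computed pointwise in functor categories, so $\sL\big[[1,G]\big] \simeq [1,\sL[G]]$. By (\ref{eq:LH}), $\sL\big[[F,G]\big] \simeq [F,1][1,\sL[G]] = [F,\sL[G]]$.

\medskip
\noindent \textbf{[EL.3]}: Regard $F: A \times B \to C$ as a functor $A \to [B,C]$. Then $\sL_0$ linearizes this functor, while $\sL_1$ follows it with the endofunctor $\sL$ of $[B,C]$. That endofunctor preserves colimits, so the two operations commute by (\ref{eq:LH}).

\medskip
The remaining statements follow from Theorem \ref{thm:CL}.
\end{proof}

\begin{example} Let $F: \Sp \to \Sp$ send $x$ to the Eilenberg--Mac Lane spectrum $H\pi_0(x)$. It is finitary, additive, and not constant. The spectrum $\Omega^n F(\Sigma^n v)$ has homotopy only in degree $-n$, so the colimit over $n$ vanishes and $\sD[F] = 0$. Thus maps in $\STAB$ are not determined by their Taylor series, and additive maps need not be linear.
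\end{example}

The model also supports self-application. The construction below adapts the one used for relations in \cite{BEM07}.

\begin{proposition}\label{prop:refl} There is a nonzero compactly generated stable $\infty$-category $U$ with a linear isomorphism $U \cong [U,U]$ in $\STAB$.
\end{proposition}
\begin{proof} For a small $\infty$-category $J$, let $S(J)$ be the free stable $\infty$-category on $J$, so that $\Ind(S(J)) \simeq \Fun(J^{\op},\Sp)$. For a small stable $K$, let $K^{(\mathbb{N})} = \colim_n K^n$ consist of the finitely supported sequences, and put $\Phi(K) = S\big((K^{(\mathbb{N})})^{\op}\big)$. Filtered colimits of small stable $\infty$-categories are computed on underlying $\infty$-categories \cite[1.1.4.6]{HA}, and $S$ is a left adjoint. So $\Phi$ preserves filtered colimits, and $K = \colim_n \Phi^n(0)$ satisfies $K \simeq \Phi(K)$.

Put $U = \Ind(K)$. Then $U^{\mathbb{N}} \simeq \Ind(K^{(\mathbb{N})})$, and so $U \simeq \Fun(K^{(\mathbb{N})},\Sp) \simeq [U^{\mathbb{N}},\Sp]$. This contains the constant functors, so it is nonzero. Finally,
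\[ U \simeq [U^{\mathbb{N}},\Sp] \simeq [U \times U^{\mathbb{N}},\Sp] \simeq [U,[U^{\mathbb{N}},\Sp]] \simeq [U,U], \]
and equivalences preserve colimits.
\end{proof}

By \cite[Theorem 4.11]{Man12}, a linear reflexive object in a Cartesian closed differential category is a model of the untyped differential $\lambda$-calculus. So $U$ is such a model.

\section{Linearization as a Codereliction}\label{sec:coder}

In this section we show that the structure of Proposition \ref{prop:stab} comes from a model of differential linear logic.

We recall Lurie's tensor product \cite[Sections 4.8.1 and 4.8.2]{HA}. There is a universal functor $A \times B \to A \otimes B$, written $(x,y) \mapsto x \otimes y$, which preserves colimits in each variable. This makes $\LIN$ a symmetric monoidal closed category, with unit $\Sp$ and internal hom $\FunL$. An object is dualizable if and only if it is a retract in $\LIN$ of a compactly generated one \cite[D.7.3.1]{SAG}. Pointwise direct sum enriches $\LIN$ in commutative monoids, and $A \times B$ is a biproduct. The tensor product is a left adjoint in each variable, so it preserves biproducts and is compatible with this enrichment.

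\begin{proposition}\label{prop:modality} The objects $\oc A$ define a monoidal coalgebra modality on $\LIN$ whose coKleisli category is $\STAB$. Its structure maps are determined by:
\begin{align*}
(\oc H)(\iota x) &= \iota(H x), & \varepsilon(\iota x) &= x, & \delta(\iota x) &= \iota(\iota x), & e(\iota x) &= \mathbb{S}, \\
\Delta(\iota x) &= \iota x \otimes \iota x, & \nabla(\iota x \otimes \iota y) &= \iota(x \oplus y), & u(\mathbb{S}) &= \iota 0.
\end{align*}
\end{proposition}
\begin{proof} By Lemma \ref{lem:bang}, $\oc$ is left adjoint to the inclusion $\LIN \to \STAB$, with unit $\iota$. The inclusion is the identity on objects, so $\STAB$ is the coKleisli category of the induced comonad.

The finitary functors $A \times B \to A \otimes B$ and $\mathbb{S}: 0 \to \Sp$ make the inclusion a lax symmetric monoidal functor from $(\LIN,\otimes)$ to $(\STAB,\times)$. The corresponding comparison maps for the left adjoint are
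\[ \oc(A \times B) \to \oc A \otimes \oc B, \quad \iota(x,y) \mapsto \iota x \otimes \iota y, \qquad\qquad \oc 0 \to \Sp, \quad \iota 0 \mapsto \mathbb{S}. \]
Both are invertible. Indeed, $\FunL(\Sp,C) \simeq C \simeq [0,C]$, and by Lemma \ref{lem:bang} and (\ref{eq:curry}),
\[ \FunL(\oc A \otimes \oc B, C) \simeq \FunL(\oc A, \FunL(\oc B, C)) \simeq [A,[B,C]] \simeq [A \times B, C]. \]
So we have a symmetric monoidal adjunction between a Cartesian category and a symmetric monoidal closed category. By Benton's theorem \cite{Ben95}, \cite[Section 7]{Mel09}, the induced comonad is a monoidal coalgebra modality, whose comonoids are the images of the diagonal comonoids. The displayed formulas are the definitions of the structure maps, restricted along $\iota$.
\end{proof}

Similarly, $\FunL(\oc A \otimes B, C) \simeq [A,\FunL(B,C)]$ is a full subcategory of $[A \times B,C]$. So two maps out of $\oc A \otimes B$ in $\LIN$ are equal as soon as their values on $\iota x \otimes v$ are equivalent naturally in $(x,v)$. We can now prove our first main result.

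\begin{theorem}\label{thm:DiLL} The map $\eta := \sL[\iota]: A \to \oc A$ is a codereliction. Therefore:
\begin{enumerate}[{\em (i)}]
\item $\LIN$ is a monoidal closed differential storage category;
\item its coKleisli category, with the induced differential combinator, is the Cartesian closed differential category $\STAB$ of Proposition \ref{prop:stab};
\item the dualizable objects of $\LIN$ form a compact closed differential storage category, and hence a model of classical differential linear logic.
\end{enumerate}
\end{theorem}
\begin{proof} By \textbf{[G.1]}, $\eta$ is a map of $\LIN$. By (\ref{eq:LH}), $\eta H = \sL[\iota H]$ for every map $H$ out of $\oc A$ in $\LIN$. For $H: A \to B$ in $\LIN$ this gives $\eta\, (\oc H) = \sL[\iota\, (\oc H)] = \sL[H \iota] = H \eta$, so $\eta$ is natural.

Next, the functor $\nabla(\iota x \otimes -)$ preserves colimits, so it commutes with (\ref{eq:L}), naturally in $x$. Hence
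\begin{equation}\label{eq:d} \sd(\iota x \otimes v) = \nabla(\iota x \otimes \sL[\iota](v)) = \sL[\iota(x \oplus -)](v) = \sD[\iota](x,v). \end{equation}
We now check the four axioms.

\medskip
\noindent \textbf{[dC.1]}: $\eta e = \sL[\iota e] = 0$, since $\iota e$ is constant.

\medskip
\noindent \textbf{[dC.2]}: The map $\otimes: \oc A \times \oc A \to \oc A \otimes \oc A$ of $\STAB$ is linear in each argument. So the chain rule in $\STAB$ gives
\[ \sD[\iota \Delta](x,v) = \big(\sD[\iota](x,v) \otimes \iota x\big) \oplus \big(\iota x \otimes \sD[\iota](x,v)\big). \]
Putting $x=0$ gives $\eta \Delta = \sL[\iota \Delta] = \eta \otimes u + u \otimes \eta$.

\medskip
\noindent \textbf{[dC.3]}: $\eta \varepsilon = \sL[\iota \varepsilon] = \sL[1] = 1$.

\medskip
\noindent \textbf{[dC.4]}: We compute on $\iota x \otimes v$:
\begin{align*}
\delta(\sd(\iota x \otimes v)) &= \delta(\sD[\iota_A](x,v)) \tag{by (\ref{eq:d})} \\
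&= \sD[\iota_A \delta](x,v) \tag{$\delta$ is linear} \\
&= \sD[\iota_A \iota_{\oc A}](x,v) \tag{Proposition \ref{prop:modality}} \\
&= \sD[\iota_{\oc A}]\big(\iota x, \sD[\iota_A](x,v)\big) \tag{chain rule} \\
&= \sd\big(\iota(\iota x) \otimes \sd(\iota x \otimes v)\big). \tag{by (\ref{eq:d})}
\end{align*}
The last expression is the value of $(\Delta \otimes 1)(\delta \otimes \sd)\sd$ on $\iota x \otimes v$. This proves (i).

For (ii), write a finitary functor as $F = \iota H$ with $H$ in $\LIN$. Its coKleisli derivative \cite[Proposition 3.2.1]{BCS09} sends $(x,v)$ to $H(\sd(\iota x \otimes v))$. By (\ref{eq:d}) this is $H(\sD[\iota](x,v)) = \sD[F](x,v)$.

For (iii), the dualizable objects include $\Sp$, and are closed under tensor products, finite biproducts, and duals. The functor $\oc$ preserves retracts, and by Lemma \ref{lem:bang} it preserves compactly generated objects. So it preserves dualizable objects, and all of the structure restricts to them.
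\end{proof}

\begin{example} Let $A$ be compactly generated, with compact objects $K$. Then $\oc A = \Fun(K^{\op},\Sp)$ and $\iota(x)(k) = \Sigma^\infty_+ \Map(k,x)$. Therefore
\[ \eta(x)(k) = \colim_n \Omega^n \Sigma^\infty \Map(k,\Sigma^n x), \]
which is the mapping spectrum from $k$ to $x$. So the codereliction is the spectral Yoneda embedding, and it is right adjoint to the dereliction $\varepsilon$. Axiom \textbf{[dC.3]} reflects the fact that this right adjoint is fully faithful.
\end{example}

\section{Abelian Functor Calculus in the Closed Setting}\label{sec:ab}

In this section we answer the question of Cockett and Lemay.

We will use the following facts, which are close to \cite[Appendix A]{BJORT}. A map of complexes in an abelian category is a homotopy equivalence if and only if every functor $\Hom(T,-)$ sends it to a quasi-isomorphism. Indeed, if all $\Hom(T,-)$ make its cone acyclic, then taking for $T$ the objects of cycles shows that the cone is split exact. Consequently, a degreewise split monomorphism with contractible cokernel is a homotopy equivalence. Also, a map of first-quadrant bicomplexes which is a homotopy equivalence on every row, or on every column, induces a homotopy equivalence of total complexes.

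A functor $F: A \to \Ch(B)$ is the same as a complex $(F_m)$ in the abelian category $\Fun(A,B)$. Let $\Gamma F$ be the simplicial object which corresponds to it under the Dold--Kan equivalence. Each level $\Gamma F_n$ is a finite direct sum of terms $F_m$. Given also $G: B \to \Ch(C)$, the composite $FG: A \to \Ch(C)$ is the total complex of the bicomplex
\begin{equation}\label{eq:comp} a \mapsto G_m(\Gamma F_n(a)), \end{equation}
whose differential in $n$ is the alternating sum of the faces. BJORT use the normalized form of this bicomplex, which is naturally homotopy equivalent to it. By the Eilenberg--Zilber--Cartier theorem \cite{DP61}, $FG$ is also naturally homotopy equivalent to the complex of the simplicial object $[n] \mapsto \Gamma G_n(\Gamma F_n(a))$. The latter operation is strictly associative.

\begin{definition} Two functors $A \to \Ch(B)$ are \textbf{naturally equivalent}, written $\simeq$, if they are homotopy equivalent as complexes in $\Fun(A,B)$. They are \textbf{pointwise equivalent}, written $\sim$, if they are joined by a zigzag of natural transformations all of whose components are homotopy equivalences. The categories $\ABn$ and $\ABp$ have abelian categories as objects, and their maps are the functors $A \to \Ch(B)$ up to $\simeq$ and $\sim$ respectively.
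\end{definition}

Both relations respect composition. For a change of $G$, fix $n$ in (\ref{eq:comp}). For a change of $F$, fix $m$, and use that $\Gamma$ turns chain homotopies into simplicial homotopies, which every functor preserves. Both categories are left additive under direct sum, and their finite products are the products of abelian categories. The category $\ABp$ is BJORT's $\mathsf{HoAbCat}_{\Ch}$.

\begin{remark} The word ``pointwise'' has to refer to the homotopies, and not also to the comparison maps. To see this, consider the additive functors which send a linear map $\phi: V \to W$ of finite-dimensional $k$-vector spaces to $W$ and to $\mathrm{im}(\phi) \oplus \mathrm{coker}(\phi)$. Their values are isomorphic. However, they send the two-term complex given by the inclusion $(0 \to k) \to (k = k)$ to the identity of $k$ and to the zero map of $k$ respectively. So equivalence of values alone does not respect composition.
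\end{remark}

We recall the linearization $D_1$ from \cite[Section 2 and Definition 5.1]{BJORT}. A functor $F: A \to B$ splits as $F(0) \oplus \overline{F}$, and its second cross effect is defined by the splitting
\[ \overline{F}(a \oplus a') = \overline{F}(a) \oplus \overline{F}(a') \oplus \crs F(a,a'). \]
A functor $H: A \times A \to B$ is \textbf{bireduced} if it vanishes whenever one argument is $0$. The functor $\crs$ is right adjoint to the functor $\Delta^*$ which restricts bireduced functors to the diagonal \cite[Corollary 2.7]{BJORT}. This gives an additive comonad $C_2 = \Delta^* \crs$, and $D_1F$ is its augmented bar complex
\[ \cdots \to C_2 C_2 \overline{F} \to C_2 \overline{F} \to \overline{F}. \]
One extends $D_1$ to complexes by totalization. Since each of its terms is additive in $F$, it preserves natural equivalences and degreewise split exact sequences. It also commutes, up to natural isomorphism, with composition by an additive functor on either side.

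Call a functor \textbf{diagonal} if it is a direct summand of $\Delta^* H$ for some bireduced $H$. Call a complex $F$ \textbf{homotopy additive} if $F(0) = 0$ and $\crs F$ is contractible as a complex of functors. The second condition says that the canonical map $F(a) \oplus F(a') \to F(a \oplus a')$ is a natural homotopy equivalence.

\begin{lemma}\label{lem:D1} Let $F: A \to \Ch(B)$ be a functor with $F(0) = 0$.
\begin{enumerate}[{\em (i)}]
\item The map $F \to D_1F$ is a degreewise split monomorphism, and its cokernel has diagonal terms.
\item $D_1F$ is homotopy additive.
\item If $F$ is homotopy additive, then $F \simeq D_1F$.
\item If all terms of $F$ are diagonal, then $D_1F \simeq 0$.
\end{enumerate}
\end{lemma}
\begin{proof} For (i), $C_2^k F_m$ is diagonal when $k \geq 1$. For (ii), the unit of the adjunction contracts each $\crs D_1 F_m$ \cite[Lemma 2.9]{BJORT}, so the total complex $\crs D_1F$ is contractible. For (iii), $C_2F$ is contractible, and hence so is $C_2^kF$ for every $k \geq 1$. For (iv), the unit $H \to \crs \Delta^* H$ gives an extra degeneracy for the augmented bar complex of $\Delta^*H$. So each $D_1F_m$ is a summand of a contractible complex, and the total complex is contractible.
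\end{proof}

The chain rule is \cite[Proposition 5.7]{BJORT}. We need it with natural homotopies, and we give a short proof of this form.

\begin{proposition}\label{prop:abchain} If $F: A \to \Ch(B)$ and $G: B \to \Ch(C)$ vanish at $0$, then $D_1(FG) \simeq (D_1F)(D_1G)$.
\end{proposition}
\begin{proof} Write $F' = D_1F$ and $G' = D_1G$, and consider the maps $FG \to F'G \to F'G'$. We claim that each is a degreewise split monomorphism whose cokernel has diagonal terms.

By Lemma \ref{lem:D1}.(i), $\Gamma F'_n = \Gamma F_n \oplus N$, where $N$ is a summand of some $\Delta^*H$ with $H$ bireduced. So the first map splits in each bidegree $(m,n)$. Its cokernel there is a summand of the restriction to the diagonal of
\[ (a,a') \mapsto \mathrm{coker}\Big( G_m\big(\Gamma F_n(a)\big) \to G_m\big(\Gamma F_n(a) \oplus H(a,a')\big) \Big), \]
and this functor is bireduced because $H$ is. Likewise $G'_m = G_m \oplus N'$, where $N'$ is a summand of some $\Delta^* H'$. So the second map splits in each bidegree, and its cokernel is a summand of the restriction to the diagonal of $(a,a') \mapsto H'(\Gamma F'_n(a), \Gamma F'_n(a'))$. This is bireduced because $F'(0)=0$. The claim follows.

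By Lemma \ref{lem:D1}.(iv), we obtain $D_1(FG) \simeq D_1(F'G')$. The canonical map for $F'G'$ factors, before totalization, as
\[ G'(\Gamma F'(a)) \oplus G'(\Gamma F'(a')) \to G'\big(\Gamma F'(a) \oplus \Gamma F'(a')\big) \to G'\big(\Gamma F'(a \oplus a')\big). \]
Both maps give natural homotopy equivalences, the first because $G'$ is homotopy additive and the second because $F'$ is. So $F'G'$ is homotopy additive, and $D_1(F'G') \simeq F'G'$ by Lemma \ref{lem:D1}.(iii).
\end{proof}

\begin{theorem}\label{thm:nat} The category $\ABn$ is a Cartesian closed left additive category with $[C,B] = \Fun(C,B)$, and $D_1$ is an exponentiable linearizing combinator on it. Therefore $\ABn$ is a Cartesian closed differential category, whose differential combinator is BJORT's directional derivative $\sD[F](x,v) = D_1(F(x \oplus -))(v)$.
\end{theorem}
\begin{proof} Let $\ev: C \times \Fun(C,B) \to B$ be ordinary evaluation. For $G: A \to \Ch(\Fun(C,B))$, formula (\ref{eq:comp}) shows that $(1 \times G)\ev$ is naturally equivalent to $(c,a) \mapsto G(a)(c)$. The isomorphism of abelian categories
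\[ \Fun(A,\Fun(C,B)) \cong \Fun(C \times A,B) \]
identifies complexes, direct sums, and homotopy equivalences on the two sides. So $G \mapsto (1 \times G)\ev$ is an isomorphism of commutative monoids, as required.

Axioms \textbf{[L.1]} and \textbf{[L.4]} are immediate. Axioms \textbf{[L.2]} and \textbf{[L.6]} follow from Lemma \ref{lem:D1}.(ii) and (iii). The maps in \textbf{[L.3]} and \textbf{[EL.1]} are additive functors, so $D_1$ fixes them. Axiom \textbf{[L.5]} follows from Lemma \ref{lem:chain} and Proposition \ref{prop:abchain}, since a reduced map $F$ of $\ABn$ is represented by $\overline{F}$.

\medskip
\noindent \textbf{[EL.2]}: The map $[F,1]$ sends $h$ to the complex with terms $c \mapsto h(\Gamma F_n(c))$. These terms are additive in $h$, so $D_1$ fixes $[F,1]$. In particular $[F,1]$ is reduced. The map $[1,G]$ sends $h$ to $c \mapsto G(h(c))$, and cross effects are computed pointwise, so $D_1[1,G] \simeq [1,D_1G]$. By Proposition \ref{prop:abchain}, or by \textbf{[L.5]}, we get $D_1[F,G] \simeq [F,1][1,D_1G] = [F,D_1G]$.

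\medskip
\noindent \textbf{[EL.3]}: Regard $F: A \times B \to \Ch(C)$ as a functor $A \to \Ch(\Fun(B,C))$. Linearization in $B$ is given by a complex of additive endofunctors of $\Fun(B,C)$, and linearization in $A$ commutes naturally with additive functors. So the two iterated linearizations are total complexes of isomorphic triple complexes.

\medskip
The last statement follows from Theorem \ref{thm:CL}.
\end{proof}

We now turn to BJORT's own category. Recall that $A$ is \textbf{exponentiable} if $\Hom(A \times -, B)$ is representable for every $B$. The next theorem makes no assumption about how the exponentials interact with sums or derivatives.

\begin{theorem}\label{thm:pt} The only exponentiable object of $\ABp = \mathsf{HoAbCat}_{\Ch}$ is the zero category. In particular, $\mathsf{HoAbCat}_{\Ch}$ is not Cartesian closed.
\end{theorem}
\begin{proof} The zero category is terminal, so it is exponentiable. Let $A$ be nonzero. Choose an infinite cardinal $\kappa$ which is at least the number of maps in $A$. Let $B$ be a skeleton of the category of $\mathbb{F}_2$-vector spaces of dimension at most $\kappa$, and put $M = \Fun(A,B)$. The functors $P_b = \mathbb{F}_2[A(b,-)]$ are projective in $M$. The assignment $F \mapsto \bigoplus_b P_b \otimes F(b)$ is a comonad on $M$, and its bar resolution is a functorial projective resolution $\rho: M \to \Ch(M)$. We will show that no exponential $[A,B]$ exists.

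\medskip
\noindent \textbf{Step 1: some object of $M$ has infinite projective dimension.} Choose a nonzero $a \in A$, and let $\mathbb{Z}/2$ act on $a \oplus a$ by the swap. The diagonal $a \to a \oplus a$ is an invariant split monomorphism. So $\Phi(F) = \mathrm{coker}(F(a) \to F(a \oplus a))$ is an exact functor from $M$ to $\mathbb{F}_2[\mathbb{Z}/2]$-modules. The module $\Phi(P_b)$ has as a basis the ordered pairs of distinct maps $b \to a$, so it is free. Hence $\Phi$ preserves projectives.

Now let $F(x)$ be the vector space on the set of maps $a \oplus a \to x$ modulo precomposition with the swap. Then $\Phi(F)$ is a permutation module. The class of the identity of $a \oplus a$ does not factor through the diagonal, so it is a basis element of $\Phi(F)$, and it is fixed. Thus $\Phi(F)$ has the trivial module as a summand, and so it has infinite projective dimension. Therefore so does $F$.

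\medskip
\noindent \textbf{Step 2: an exponential gives an equivalence of homotopy categories.} Suppose that an exponential $E$ exists. Its evaluation map is represented by a functor $A \times E \to \Ch(B)$, that is, by a functor $r: E \to \Ch(M)$. For functors $X \to \Ch(M)$, write $\approx$ for the relation generated by natural quasi-isomorphisms. It is preserved by precomposition. Quasi-isomorphisms in $\Ch(B)$ are homotopy equivalences, so $\approx$ corresponds to $\sim$ on functors $A \times X \to \Ch(B)$. The universal property of $E$ thus says that $g \mapsto gr$ is a bijection from $\sim$-classes of functors $X \to \Ch(E)$ to $\approx$-classes of functors $X \to \Ch(M)$.

Choose $q: M \to \Ch(E)$ with $qr \approx 1$. Then $rqr \approx r$ and $\rho q r \approx \rho \approx qr$. By injectivity,
\[ rq \sim 1, \qquad\qquad \rho q \sim q. \]
Write $\mathsf{K}(X)$ for the homotopy category of $\Ch(X)$, and $\mathsf{Der}(M)$ for the localization of $\mathsf{K}(M)$ at the quasi-isomorphisms. A functor $g: X \to \Ch(Y)$ induces $g^\dagger: \mathsf{K}(X) \to \mathsf{K}(Y)$, where $g^\dagger(C)$ is the total complex of $g(\Gamma C)$. This respects composition up to natural isomorphism. Pointwise equivalent functors induce isomorphic functors, and functors related by $\approx$ induce isomorphic functors into $\mathsf{Der}(M)$.

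The functor $\rho^\dagger$ is a projective resolution, so it inverts quasi-isomorphisms. Since $\rho q \sim q$, the functor $q^\dagger$ also inverts them. It follows that $r^\dagger$ and $q^\dagger$ induce inverse equivalences
\[ \mathsf{K}(E) \simeq \mathsf{Der}(M) \simeq \mathsf{K}(\mathcal{P}), \]
where $\mathcal{P}$ is the additive category of projective objects of $M$.

\medskip
\noindent \textbf{Step 3: this equivalence commutes with suspension on objects.} An equivalence preserves finite coproducts. So $r(0)$ is acyclic, and after replacing $r$ by $\overline{r}$ we may assume that $r(0)=0$. For a finite pointed set $J$, let $J \wedge C$ be the direct sum of copies of $C$ indexed by the points other than the basepoint. The coproduct inclusions give maps $J \wedge r^\dagger(C) \to r^\dagger(J \wedge C)$ which are natural in $J$. They are quasi-isomorphisms, again because $r^\dagger$ preserves finite coproducts. Let $J$ run through the levels of the simplicial circle and totalize. By Eilenberg--Zilber--Cartier, the result is an isomorphism $\Sigma r^\dagger(C) \cong r^\dagger(\Sigma C)$ in $\mathsf{Der}(M)$.

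\medskip
\noindent \textbf{Step 4: the contradiction.} Let $\mathcal{Q}$ be an additive category in which idempotents split. An object $C$ of $\mathsf{K}(\mathcal{Q})$ satisfies $\Hom(C,\Sigma Y) = 0$ for all $Y$ if and only if it is isomorphic to a complex concentrated in degree zero. The ``if'' direction is clear. Conversely, $C/C_0$ is a suspension, so the quotient map $C \to C/C_0$ is null-homotopic. Hence $C$ is a retract of $C_0$ in $\mathsf{K}(\mathcal{Q})$, and the corresponding idempotent on $C_0$ splits in $\mathcal{Q}$.

By Steps 2 and 3, it follows that $E \simeq \mathcal{P}$. So $\mathcal{P}$ has kernels. Since $M$ has enough projectives, a kernel in $\mathcal{P}$ is also a kernel in $M$. Therefore every object of $M$ has projective dimension at most $2$, which contradicts Step 1.
\end{proof}

\section{Completeness}\label{sec:comp}

In this section we show that $\STAB$ and $\ABn$ satisfy only those equations of the differential $\lambda$-calculus which hold in all Cartesian closed differential categories. We first reduce every term to a normal form. We then distinguish different normal forms by counting spheres, or dimensions.

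Types are built from countably many base types using $\to$. So every type has the form $A_1 \to \cdots \to A_m \to o$, with $o$ a base type. There is a countably infinite set of variables of each type. The terms of the simply typed differential $\lambda$-calculus \cite{ER03} are
\[ s,t ::= x \mid \lambda x.s \mid s\,t \mid 0 \mid s+t \mid \sD s \cdot t, \]
where $\sD s \cdot t$ has type $A \to B$ when $s: A \to B$ and $t: A$. Once objects are chosen for the base types, terms denote maps in any Cartesian closed differential category \cite{BEM10}. The term $\sD s \cdot t$ denotes the function which sends $a$ to the derivative of $s$ at $a$ in the direction $t$. An equation is \textbf{valid} if it holds under every interpretation in every Cartesian closed differential category.

We use two abbreviations. The partial derivative is $\partial_x s \cdot t := (\sD(\lambda x.s) \cdot t)\,x$. For $f: A \to B$, a list $P = (p_1,\ldots,p_k)$ of terms of type $A$, and a term $N$ of type $A$, put
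\[ f\langle P;N \rangle := \big(\sD(\cdots(\sD f \cdot p_1)\cdots) \cdot p_k\big)\,N. \]
This is the $k$th derivative of $f$ at $N$ in the directions $p_1,\ldots,p_k$. The following familiar rules are valid \cite{BEM10,ER03}.
\begin{description}
\item[{[T.1]}] Abstraction preserves sums and $0$. The operator $\partial_x(-) \cdot t$ preserves sums and $0$, and commutes with abstraction over fresh variables. It sends $x$ to $t$ and every other variable to $0$.
\item[{[T.2]}] $f\langle P;N \rangle$ is additive in $f$, additive in each $p_j$, and symmetric in the $p_j$.
\item[{[T.3]}] Writing $s'$ for $\partial_x s \cdot t$,
\[ \big(f\langle P;N \rangle\big)' = f'\langle P;N \rangle + \sum_j f\langle p_1,\ldots,p_j',\ldots,p_k;N \rangle + f\langle P,N';N \rangle. \]
\item[{[T.4]}] For fresh variables $z_j$,
\[ (\lambda x.s)\langle P;N \rangle = \big(\partial_x(\cdots(\partial_x s \cdot z_1)\cdots) \cdot z_k\big)[N/x,\, p_1/z_1, \ldots, p_k/z_k]. \]
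\end{description}
Indeed, $f\langle P;N \rangle$ is an iterated partial derivative of evaluation. So it is linear in $f$ and in each $p_j$, and it is symmetric in the $p_j$. This gives \textbf{[T.2]}, and \textbf{[T.3]} is then the chain rule. The remaining rules express that differentiation commutes with sums and currying.

\begin{definition} A \textbf{simple form} is a term
\[ \lambda x_1 \cdots x_n.\, y\langle P_1;N_1 \rangle \cdots \langle P_m;N_m \rangle \]
whose body has base type, where $y$ is a variable (the \textbf{head}), each $P_i$ is a finite multiset of simple forms, and each $N_i$ is a normal form. A \textbf{normal form} is a finite multiset of simple forms of the same type, regarded as their sum. Forms are taken up to renaming of bound variables. The \textbf{size} of a form is the number of heads occurring in it.
\end{definition}

Strong normalization of the calculus is due to Ehrhard and Regnier \cite{ER03}. We need only the following statement, which we prove by the standard method of hereditary substitution.

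\begin{lemma}\label{lem:nf} For every term $s$ one can compute a normal form $N$ such that $s = N$ is valid.
\end{lemma}
\begin{proof} Call a term \emph{good} if it is validly equal to a normal form. By \textbf{[T.1]} and \textbf{[T.2]}, good terms are closed under sums, $0$, and abstraction, and a term $y\langle P_1;N_1 \rangle \cdots \langle P_m;N_m \rangle$ of base type is good if all of its arguments are. Variables are good by induction on their type, since $y = \lambda x_1 \cdots x_m.\, y\,x_1 \cdots x_m$.

If $s$ is a normal form and $z$ is a variable, then $\partial_x s \cdot z$ is good. This follows by induction on the size of $s$. Indeed, by \textbf{[T.1]} and \textbf{[T.3]}, the derivative of a simple form is a sum of terms of the same shape, whose arguments are either unchanged or are derivatives of smaller forms.

We now prove the following two statements together, by induction on the type $A$.
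\begin{enumerate}[(a)]
\item If $s$ is good and $N: A$ is good, then $s[N/x]$ is good.
\item If $f: A \to B$, the $p_j$, and $N$ are good, then $f\langle P;N \rangle$ is good.
\end{enumerate}
For (a), we may take $s$ to be a simple form, and we use an inner induction on its size. The arguments of its head remain good after substitution. If the head is not $x$, we are done. If it is $x$, the body becomes $N\langle P_1;N_1 \rangle \cdots \langle P_m;N_m \rangle$ with good arguments, where $A = A_1 \to \cdots \to A_m \to o$. This is good by (b) for the smaller types $A_1,\ldots,A_m$. For (b), by \textbf{[T.2]} we may take $f = \lambda x.s$ with $s$ simple. We then apply \textbf{[T.4]}, the previous paragraph, and (a) for the type $A$.

Finally, $s\,t = s\langle \emptyset;t \rangle$ and $\sD s \cdot t = \lambda x.\, s\langle t;x \rangle$ for fresh $x$. So every term is good. Each step of the argument is effective.
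\end{proof}

To distinguish normal forms, we need an object in which we can count.

\begin{definition} A \textbf{counting object} in a Cartesian closed differential category is an object $R$ such that:
\begin{enumerate}[{\em (i)}]
\item $R$ has a commutative, associative multiplication with unit $1$, which is linear in each argument;
\item the points $n = 1 + \cdots + 1$ of $R$, for $n \in \mathbb{N}$, are pairwise distinct;
\item the countable power $R^{\mathbb{N}}$ exists, and its projections $\pi_j$ are linear.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:count} In $\STAB$, the object $\Sp$ with the smash product is a counting object. The point $n$ is a wedge of $n$ copies of $\mathbb{S}$. In $\ABn$, a skeleton $\mathsf{vect}_k$ of the finite-dimensional vector spaces over any field $k$, with the tensor product, is a counting object. The point $n$ is $k^n$. In both cases the countable power is the ordinary product of categories, because functors into a product, and equivalences between them, are given componentwise. So the powers are graded spectra and graded vector spaces of finite type.
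\end{example}

Fix a counting object $R$, and interpret every base type as $R^{\mathbb{N}}$. We will assign to each variable a generic value, which records all monomials in its arguments.

For a type $A = A_1 \to \cdots \to A_m \to o$, let $T_A$ be the countable set of \textbf{tests} $(v_1,\ldots,v_m,j)$, where $v_i$ is a variable of type $A_i$ and $j \in \mathbb{N}$. Consider all tuples $(y,w_1,\ldots,w_m)$, where $y$ is a variable of some type $A$ as above and $w_i$ is a finite word over $T_{A_i}$. There are countably many such tuples, so we can give them distinct codes $\code{y,w_1,\ldots,w_m} \in \mathbb{N}$.

By induction on $A$, we define a point $\hat{y}$ of $\sem{A}$ for each variable $y: A$, and a map $\tau: \sem{A} \to R$ for each test $\tau = (v_1,\ldots,v_m,j)$:
\begin{align*}
\tau(f) &:= \pi_j(f\, \hat{v}_1 \cdots \hat{v}_m), \\
\pi_j(\hat{y}\, a_1 \cdots a_m) &:= \begin{cases} w_1(a_1) \cdots w_m(a_m) & \text{if } j = \code{y,w_1,\ldots,w_m} \text{ for some words } w_i, \\ 0 & \text{otherwise.} \end{cases}
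\end{align*}
Here $w(a)$ is the product in $R$ of the elements $\tau(a)$, as $\tau$ runs through the letters of $w$. Each map $\tau$ is linear, because evaluation is linear in the function. For a term $s: A$, let $|s|$ be the point of $\sem{A}$ obtained by giving each free variable $y$ the value $\hat{y}$.

We also regard a word $w$ over $T_A$ as a monomial function on the vector space $\mathbb{Q}^{T_A}$. For a finite multiset $Q$ of vectors, let $\partial_Q w$ be the ordinary iterated derivative of this monomial in the directions $Q$.

\begin{lemma}\label{lem:nu} For every normal form $s: A$ there is a unique vector $\nu(s) \in \mathbb{N}^{T_A}$ with $\tau(|s|) = \nu(s)_\tau$ for all tests $\tau$. The assignment $\nu$ is additive, and on simple forms it satisfies
\begin{align}
\nu(\lambda x_1 \cdots x_n.t)_{(v_1,\ldots,v_n,j)} &= \nu\big(t[v_1/x_1,\ldots,v_n/x_n]\big)_j, \label{eq:nu1} \\
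\nu\big(y\langle P_1;N_1 \rangle \cdots \langle P_m;N_m \rangle\big)_{\code{y,w_1,\ldots,w_m}} &= \prod_{i=1}^m \big(\partial_{\nu(P_i)} w_i\big)\big(\nu(N_i)\big). \label{eq:nu2}
\end{align}
All other coordinates of the vector in \textup{(\ref{eq:nu2})} are zero.
\end{lemma}
\begin{proof} Uniqueness holds because the points $n$ of $R$ are distinct. Existence is proved by induction on size. Sums cause no difficulty, since tests are additive. Equation (\ref{eq:nu1}) is $\beta$-reduction, and renaming variables does not change size. It remains to treat a simple form of base type.

Since $\pi_j$ is linear, the $j$th coordinate of $|y\langle P_1;N_1 \rangle \cdots \langle P_m;N_m \rangle|$ is an iterated derivative of the $j$th coordinate of $\hat{y}$, taken at the points $|N_i|$ in the directions $|P_i|$. That coordinate of $\hat{y}$ is either zero or a product of linear maps into $R$. By the chain rule and bilinearity of multiplication, its derivatives are given by the usual Leibniz formula. The result is a sum of products of the points $\tau(|N_i|)$ and $\tau(|p|)$, for $p \in P_i$. These points are natural numbers by induction, and the sum is the right side of (\ref{eq:nu2}).
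\end{proof}

\begin{proposition}\label{prop:indep} For each type $A$, the vectors $\nu(s) \in \mathbb{Q}^{T_A}$, as $s$ runs through the simple forms of type $A$, are linearly independent. Consequently, distinct normal forms have distinct values under $\nu$.
\end{proposition}
\begin{proof} Suppose that $\sum_k c_k \nu(s_k) = 0$ for finitely many distinct simple forms $s_k$ of the same type. We show that all $c_k$ vanish, by induction on the largest size of the $s_k$ and for all types at once.

Choose distinct variables $v_i$ which occur in none of the $s_k$, and substitute them for the outer bound variables. The resulting bodies are distinct and have the same sizes. So by (\ref{eq:nu1}) we may assume that the $s_k$ have base type. Forms with different heads give vectors with disjoint supports. So we may also assume that all $s_k$ have the same head $y: A_1 \to \cdots \to A_m \to o$, say
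\[ s_k = y\langle P_{k1};N_{k1} \rangle \cdots \langle P_{km};N_{km} \rangle. \]

Let $S_i$ be the finite set of simple forms which are members of some $P_{ki}$ or $N_{ki}$, and let $S$ be the disjoint union of the $S_i$. Let $\alpha_k \in \mathbb{N}^S$ record the multiplicities in the multisets $P_{ki}$, and let $\mu_k \in \mathbb{N}^S$ record those in the multisets $N_{ki}$. The pairs $(\alpha_k,\mu_k)$ are distinct, because they determine the $s_k$.

By induction, the linear map $\mathbb{Q}^{S_i} \to \mathbb{Q}^{T_{A_i}}$ given by $\nu$ is injective. Its domain is finite-dimensional, so the coordinate functions of its codomain pull back to a spanning set of linear forms on $\mathbb{Q}^{S_i}$. Hence the products of monomials $w_1 \cdots w_m$ pull back to a spanning set of the polynomial functions on $\mathbb{Q}^S$. By (\ref{eq:nu2}), our linear relation therefore says that
\[ \sum_k c_k\, (\partial^{\alpha_k} p)(\mu_k) = 0 \qquad \text{for every polynomial } p \text{ on } \mathbb{Q}^S. \]
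By Hermite interpolation, finitely many partial derivatives of a polynomial at finitely many points can be prescribed arbitrarily. (This is the Chinese remainder theorem for powers of the maximal ideals of those points.) So every $c_k$ is zero.
\end{proof}

We can now state our last main result.

\begin{theorem}\label{thm:complete} Let $s$ and $t$ be terms of the simply typed differential $\lambda$-calculus of the same type, and let $k$ be a field. The following are equivalent:
\begin{enumerate}[{\em (i)}]
\item The equation $s=t$ holds in every Cartesian closed differential category.
\item The terms $s$ and $t$ denote naturally equivalent functors in Goodwillie calculus, when every base type is interpreted as the $\infty$-category $\Sp^{\mathbb{N}}$ of graded spectra.
\item The terms $s$ and $t$ denote naturally chain homotopy equivalent functors in the abelian functor calculus, when every base type is interpreted as $\mathsf{vect}_k^{\mathbb{N}}$.
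\item The terms $s$ and $t$ have the same normal form.
\end{enumerate}
In particular, the equivalences in \textup{(ii)} and \textup{(iii)} are decidable.
\end{theorem}
\begin{proof} By Proposition \ref{prop:stab} and Theorem \ref{thm:nat}, (i) implies (ii) and (iii). By Lemma \ref{lem:nf}, (iv) implies (i). Suppose that (ii) or (iii) holds, and let $N$ and $N'$ be normal forms of $s$ and $t$. Use the corresponding counting object from Example \ref{ex:count}. Then $|N| = |s| = |t| = |N'|$, so $\nu(N) = \nu(N')$. By Proposition \ref{prop:indep}, $N = N'$.
\end{proof}

The proof shows that a failed equation always fails concretely. After evaluating at suitable arguments and projecting to one degree, the two sides become finite wedges of different numbers of spheres.

\begin{example} The grading cannot simply be omitted from Theorem \ref{thm:complete}. Every colimit-preserving endofunctor of $\Sp$ is the smash product with its value on $\mathbb{S}$, naturally in the endofunctor. So if $o$ is interpreted as $\Sp$, then for variables $f,g: o \to o$ we have
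\[ f\big\langle g\langle z;y \rangle ; x \big\rangle = g\big\langle f\langle z;x \rangle ; y \big\rangle. \]
This is the one-variable identity $f'(x)g'(y)z = g'(y)f'(x)z$. Its two sides are distinct normal forms, so it fails for graded spectra.
\end{example}

\section{Concluding Remarks}\label{sec:concl}

Cockett and Lemay observed that linearizing combinators stand to differential combinators as coderelictions stand to deriving transformations \cite[Section 7]{CL}. For Goodwillie calculus, Theorem \ref{thm:DiLL} shows that linearization is in fact composition with a codereliction. Since a monoidal coalgebra modality has at most one codereliction \cite{Lem26}, Goodwillie's formula (\ref{eq:L}) is determined, up to equivalence, by the modality alone. The resulting dictionary is:

\begin{center}
\begin{tabular}{|c|c|}
\hline
Differential linear logic & Goodwillie calculus \\
\hline
Linear maps & Colimit-preserving functors \\
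Smooth maps & Finitary functors \\
$\oc A$, for $A = \Ind(K)$ & $\Fun(K^{\op},\Sp)$ \\
Codereliction & Spectral Yoneda embedding \\
Linear negation & Duality of dualizable stable $\infty$-categories \\
\hline
\end{tabular}
\end{center}

Three questions remain open here. First, our models are homotopy categories, which is what the axioms of differential categories call for. The equivalences we use are canonical, and it would be natural to assemble them into a coherent model in the spirit of \cite{FGH24,HM25}. Such a model would retain the symmetric group actions on higher derivatives. Second, Theorem \ref{thm:complete} concerns the differential $\lambda$-calculus. We have not determined the equations which $\LIN$ satisfies in the larger language of $\otimes$, $\oc$, and duals. Third, we have not shown that $\ABn$ is the coKleisli category of a differential storage category. This would require a tensor product of abelian categories which classifies the functors that are homotopy additive in each variable.

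\begin{thebibliography}{99}

\bibitem{BBC} K.~Bauer, M.~Burke, and M.~Ching. Tangent $\infty$-categories and Goodwillie calculus. arXiv:2101.07819.

\bibitem{BJORT} K.~Bauer, B.~Johnson, C.~Osborne, E.~Riehl, and A.~Tebbe. Directional derivatives and higher order chain rules for abelian functor calculus. \emph{Topology Appl.} 235 (2018), 375--427.

\bibitem{Ben95} P.~N.~Benton. A mixed linear and non-linear logic: proofs, terms and models. In \emph{CSL 1994}, LNCS 933 (1995), 121--135.

\bibitem{BS91} U.~Berger and H.~Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$-calculus. In \emph{LICS 1991}, 203--211.

\bibitem{BB24} M.~Blans and T.~Blom. On the chain rule in Goodwillie calculus. arXiv:2410.20504.

\bibitem{BCLS20} R.~Blute, J.~R.~B.~Cockett, J.-S.~P.~Lemay, and R.~A.~G.~Seely. Differential categories revisited. \emph{Appl. Categ. Structures} 28 (2020), 171--235.

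\bibitem{BCS06} R.~Blute, J.~R.~B.~Cockett, and R.~A.~G.~Seely. Differential categories. \emph{Math. Structures Comput. Sci.} 16 (2006), 1049--1083.

\bibitem{BCS09} R.~Blute, J.~R.~B.~Cockett, and R.~A.~G.~Seely. Cartesian differential categories. \emph{Theory Appl. Categ.} 22 (2009), 622--672.

\bibitem{BCS15} R.~Blute, J.~R.~B.~Cockett, and R.~A.~G.~Seely. Cartesian differential storage categories. \emph{Theory Appl. Categ.} 30 (2015), 620--686.

\bibitem{BEM07} A.~Bucciarelli, T.~Ehrhard, and G.~Manzonetto. Not enough points is enough. In \emph{CSL 2007}, LNCS 4646, 298--312.

\bibitem{BEM10} A.~Bucciarelli, T.~Ehrhard, and G.~Manzonetto. Categorical models for simply typed resource calculi. \emph{Electron. Notes Theor. Comput. Sci.} 265 (2010), 213--230.

\bibitem{CW05} G.~L.~Cattani and G.~Winskel. Profunctors, open maps and bisimulation. \emph{Math. Structures Comput. Sci.} 15 (2005), 553--614.

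\bibitem{CL} R.~Cockett and J.-S.~P.~Lemay. Linearizing combinators. arXiv:2010.15490.

\bibitem{DP61} A.~Dold and D.~Puppe. Homologie nicht-additiver Funktoren. Anwendungen. \emph{Ann. Inst. Fourier} 11 (1961), 201--312.

\bibitem{Ehr18} T.~Ehrhard. An introduction to differential linear logic: proof-nets, models and antiderivatives. \emph{Math. Structures Comput. Sci.} 28 (2018), 995--1060.

\bibitem{ER03} T.~Ehrhard and L.~Regnier. The differential lambda-calculus. \emph{Theoret. Comput. Sci.} 309 (2003), 1--41.

\bibitem{FGH24} M.~Fiore, N.~Gambino, and M.~Hyland. Monoidal bicategories, differential linear logic, and analytic functors. arXiv:2405.05774.

\bibitem{Fri75} H.~Friedman. Equality between functionals. In \emph{Logic Colloquium}, Lecture Notes in Math. 453 (1975), 22--37.

\bibitem{Goo03} T.~Goodwillie. Calculus III: Taylor series. \emph{Geom. Topol.} 7 (2003), 645--711.

\bibitem{HM25} E.~Harington and S.~Mimram. $\infty$-categorical models of linear logic. In \emph{FSCD 2025}, LIPIcs 337, Article 23.

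\bibitem{JM04} B.~Johnson and R.~McCarthy. Deriving calculus with cotriples. \emph{Trans. Amer. Math. Soc.} 356 (2004), 757--803.

\bibitem{KR02} J.~R.~Klein and J.~Rognes. A chain rule in the calculus of homotopy functors. \emph{Geom. Topol.} 6 (2002), 853--887.

\bibitem{Lem26} J.-S.~P.~Lemay. Additive enrichment from coderelictions. \emph{Log. Methods Comput. Sci.} 22(1) (2026), Article 23.

\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. 2017. Available from the author's website.

\bibitem{SAG} J.~Lurie. \emph{Spectral Algebraic Geometry}. 2018. Available from the author's website.

\bibitem{Man12} G.~Manzonetto. What is a categorical model of the differential and the resource $\lambda$-calculi? \emph{Math. Structures Comput. Sci.} 22 (2012), 451--520. Numbering as in arXiv:1011.2307.

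\bibitem{MP11} G.~Manzonetto and M.~Pagani. B\"ohm's theorem for resource lambda calculus through Taylor expansion. In \emph{TLCA 2011}, LNCS 6690, 153--168.

\bibitem{Mel09} P.-A.~Melli\`es. Categorical semantics of linear logic. \emph{Panoramas et Synth\`eses} 27 (2009), 1--196.

\bibitem{Plo20} G.~D.~Plotkin. A complete equational axiomatisation of partial differentiation. In \emph{MFPS 2020}. arXiv:2006.06415.

\end{thebibliography}

\end{document}
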